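# Linear estimation with deterministic designs: Universality beyond high temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Bayesian linear model $y=Ax+\epsilon$ with an i.i.d. signal of finite variance and a deterministic design $A$. The powers of $A^\top A$ are only required to be weakly delocalized, as they are for any tight frame with equal column norms and vanishing coherence. Whenever the replica fixed point equation has a unique solution, we prove that the mutual information, the Bayes risk and the TAP equations are those predicted for a rotationally-invariant design with the same spectrum. For log-concave priors this covers every noise level. Without uniqueness, the Bayes risk lies between its predicted values at the two extreme fixed points. We also give a dimension-free version for inhomogeneous designs. The proof starts Vector AMP from a noisy copy of the signal and writes its increments as divergences under the posterior law.

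## 1 Introduction

For a linear model with an i.i.d. signal and a large random design, the replica method predicts single-letter formulas for the mutual information and the minimum mean squared error (MMSE) [Tan02, GV05]. These are theorems for Gaussian designs [RP16, BMDK20]. For rotationally-invariant designs they were conjectured in [TUK06, TCVS13]. Barbier et al. [BMMK18] proved the mutual information formula when the design has a Gaussian factor. Li, Fan, Sen and Wu [LFSW22] proved both formulas and the TAP equations for general spectra at high temperature.

The designs used in imaging and communications are built from Fourier, Hadamard and similar transforms, and contain little or no randomness. It is asked in [LFSW22] whether the mutual information and MMSE are *universal* over such designs. Universality is known for iterative algorithms and convex penalized least squares, over classes of matrices with entries of near-minimal size and random signs [DLS23, WZF24, DSL24]. Results about algorithms bound the Bayes risk only from above. The optimality of message passing under a unique fixed point is therefore still used as a conjecture in applications, for example in [LCHZ25].

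The closest result that we know for a Gibbs measure is due to Fan, Misiakiewicz, Wang and Wen [FMWW26]. They obtain the free energy of spin glasses with deterministic delocalized couplings when Langevin dynamics mixes rapidly, and they verify this mixing at high temperature.

In this work we prove universality whenever the fixed point is unique at the given noise level. No high-temperature or mixing condition is imposed, and phase transitions may occur at other noise levels. The design is deterministic, and its delocalization may be arbitrarily slow. When there are several fixed points we prove two-sided bounds, but we do not determine the limit (Remark 1.9).

The main step is a lower bound on the Bayes risk. For sparse designs, Montanari and Tse [MT06] obtain such a bound by revealing the signal outside a tree-like neighborhood. A dense deterministic design has no such neighborhoods, and no disorder to average over. Instead, we run Vector AMP [MP17, RSF19] from a noisy copy of the signal. We show that each change of its estimate is approximately the divergence of a vector field that leaves the data fixed. A divergence has posterior mean zero. The Bayes estimator is therefore approximately a conditional expectation of every iterate, and Jensen's inequality gives the bound.

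We use Stein's method in the manner of [Cha09, Cha10, NP09], and the Hubbard–Stratonovich field as in [BB19]. The path used for the mutual information is modeled on adaptive interpolation [BM19].

### 1.1 Model and assumptions

We observe $y=Ax+\epsilon$, where $x\in\mathbb R^n$ has i.i.d. coordinates with law $\pi$ and $\epsilon$ is an independent standard Gaussian vector. Set $W=A^\top A$. The statistic $h=A^\top y$ is sufficient, and we represent it as
$$h=Wx+W^{1/2}z,\qquad z\sim N(0,I_n).$$
Write
$$m=\mathbb E[x\mid h],\qquad i_n=\tfrac1n I(x;y),\qquad \mathrm{mmse}_n=\tfrac1n\mathbb E\|x-m\|^2 .$$

**Assumption 1.1 (Prior).** $\pi$ has mean $0$ and variance $\rho\in(0,\infty)$.

**Assumption 1.2 (Design).** $A$ is deterministic and $\|W\|\le L$. There is a random variable $\mathsf D^2\in[0,L]$ with $\mathbb E\mathsf D^2>0$ such that for each $k\ge1$,
$$\frac1n\sum_{i,j=1}^n\Big((W^k)_{ij}-\mathbb E[\mathsf D^{2k}]\,1\{i=j\}\Big)^4\longrightarrow0\qquad(n\to\infty).$$

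**Remark 1.3.** The corresponding sum of squares is $O(n)$, so it suffices that the largest term tends to $0$. The assumption thus covers:

- the spectral universality classes of [DSL24];
- almost every realization of a rotationally-invariant design with bounded, convergent spectrum;
- tight frames with a fixed aspect ratio, unit columns and vanishing coherence, such as $(I,U)$ for an orthogonal $U$ with $\max|U_{ij}|\to0$.

### 1.2 Scalar channel and fixed point equation

Let $\mathsf X\sim\pi$ and $\mathsf Z\sim N(0,1)$ be independent, and let $\mathsf R_\gamma=\gamma\mathsf X+\sqrt\gamma\,\mathsf Z$. Define
$$Z_\gamma(r)=\int e^{ru-\gamma u^2/2}\,d\pi(u),\qquad f_\gamma=(\log Z_\gamma)',$$
so that $f_\gamma(\mathsf R_\gamma)=\mathbb E[\mathsf X\mid\mathsf R_\gamma]$. Let $i(\gamma)$ and $v(\gamma)$ be the mutual information and MMSE of this channel. For a bounded function $\psi$, let $f^\psi_\gamma$ and $v^\psi(\gamma)$ be the posterior mean and MMSE of $\psi(\mathsf X)$.

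We use the identities $i'=v/2$ and $v'=-\mathbb E[\mathrm{Var}(\mathsf X\mid\mathsf R_\gamma)^2]$ for $\gamma>0$, and the vector form $\nabla_W I(x;h)=\frac12\mathbb E(x-m)(x-m)^\top$ for $W\succ0$ [GSV05, PP09]. Set
$$\lambda(\gamma)=\frac1{v(\gamma)}-\gamma,\qquad \Gamma(\lambda)=\frac1{\mathbb E[(\mathsf D^2+\lambda)^{-1}]}-\lambda,\qquad \Psi(\gamma)=\Gamma(\lambda(\gamma)).$$
The function $\lambda(\cdot)$ is continuous and nondecreasing, with $\lambda(0)=1/\rho$. For $\lambda>0$ we have $0<\Gamma\le L$ and
$$\Gamma'(\lambda)=\mathrm{Var}(\mathsf U)/(\mathbb E\mathsf U)^2,\qquad \mathsf U=(\mathsf D^2+\lambda)^{-1}.\tag{1}$$
Hence $\Psi$ is continuous, bounded and nondecreasing. It has a smallest fixed point $\gamma_->0$ and a largest fixed point $\gamma_+$. If they coincide we write $\gamma_*$.

The equation $\Psi(\gamma)=\gamma$ is the fixed point system of [LFSW22] with $\eta^{-1}=v(\gamma)$. At a solution, their replica-symmetric potential equals
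$$i_{\rm RS}(\gamma)=i(\gamma)+\tfrac12\,\mathbb E\log\big[v(\gamma)(\mathsf D^2+\lambda(\gamma))\big].$$
Uniqueness holds at high temperature [LFSW22, Proposition 1.7]. It also holds in the following case, proved in Appendix A.

**Proposition 1.4.** *If $\pi$ is log-concave, then $\gamma_-=\gamma_+$ for every law of $\mathsf D^2$.*

### 1.3 Main results

Assumptions 1.1 and 1.2 are in force in the next three theorems.

**Theorem 1.5 (Mutual information).** *If $\gamma_-=\gamma_+$, then $i_n\to i_{\rm RS}(\gamma_*)$.*

**Theorem 1.6 (MMSE).** *With no condition on the fixed points,*
$$v(\gamma_+)\le\liminf_n\mathrm{mmse}_n\le\limsup_n\mathrm{mmse}_n\le v(\gamma_-).$$
*In particular $\mathrm{mmse}_n\to v(\gamma_*)$ if $\gamma_-=\gamma_+$.*

Let $\mathcal W_2$ denote the Wasserstein-2 distance between the laws of two random vectors.

**Theorem 1.7 (TAP equations).** *Suppose $\gamma_-=\gamma_+$, and set $r^*=h-(W-\gamma_*I)m$. Then*
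$$\frac1n\mathbb E\|m-f_{\gamma_*}(r^*)\|^2\to0,\qquad \frac1n\sum_i\mathcal W_2^2\big((x_i,r_i^*),(\mathsf X,\mathsf R_{\gamma_*})\big)\to0 .$$
*If $\pi$ has bounded support, then also $\frac1n\sum_i\mathbb E\big(\mathbb E[\psi(x_i)\mid h]-f^\psi_{\gamma_*}(r_i^*)\big)^2\to0$ for every bounded measurable $\psi$.*

By Remark 1.3, these results contain the three main theorems of [LFSW22].

Our last result drops Assumption 1.2 and gives each coordinate its own parameter, as in the adaptive TAP approximation of Opper and Winther [OW01]. We identify vectors with diagonal matrices and apply scalar functions entrywise. For $\gamma\in[0,\infty)^n$ set
$$G(\gamma)=(W+\lambda(\gamma))^{-1},\qquad w=\operatorname{diag}G(\gamma),\qquad \Psi_W(\gamma)=\frac1w-\lambda(\gamma).\tag{2}$$
By the Schur complement formula,
$$\Psi_W(\gamma)_i=W_{ii}-W_{i,-i}(W_{-i,-i}+\lambda_{-i})^{-1}W_{-i,i}.$$
So if $\|W\|\le L$, then $\Psi_W$ is coordinatewise nondecreasing with values in $[0,L]^n$. Its iterates $\gamma_j^-$ from $\gamma^-_0=0$ increase. Its iterates $\gamma^+_j$ from $\gamma_0^+=(L+1)\mathbf 1$ decrease.

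**Theorem 1.8 (General designs).** *Let $\pi$ satisfy Assumption 1.1 and have bounded support. For all $L,k,\varepsilon$ there is $\delta>0$ with the following property. Let $n$ be arbitrary, let $\|W\|\le L$, and suppose*
$$\frac1n\sum_{a\ne b}G(\gamma_j^\pm)_{ab}^4\le\delta\qquad\text{for }0\le j\le k.$$
*Put $v^\pm=\frac1n\sum_iv(\gamma^\pm_{k,i})$ and $\gamma=\gamma^-_{k+1}$. Then, with $C$ depending only on $\pi$ and $L$,*
$$v^+-\varepsilon\le\mathrm{mmse}_n\le v^-+\varepsilon,\qquad \frac1n\mathbb E\big\|m-f_\gamma\big(h-(W-\gamma)m\big)\big\|^2\le C(v^--v^+)+\varepsilon .$$

**Remark 1.9.** When $\gamma_-<\gamma_+$, the conjectured limit of $i_n$ is the minimum of $i_{\rm RS}$ over the fixed points. We leave this open. It would have an arithmetic consequence that we cannot prove.

Take a Hadamard matrix $H$ of square order $N$. Let $A=a(I,N^{-1/2}H)$, and let $\pi$ be uniform on $\{-M,\dots,M\}$. Then $Ax/a$ lies in the lattice $\Lambda=\mathbb Z^N+N^{-1/2}H\mathbb Z^N$, so $I(x;y)\le N\log(CM)+\log[\Lambda:\mathbb Z^N]$. The conjectured limit of $I(x;y)/N$ approaches $2\log(2M+1)$ as $a\to\infty$. So the conjecture forces $[\Lambda:\mathbb Z^N]^{1/N}\to\infty$ for every sequence of such matrices.

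### Notation

Constants $C$ do not depend on $n$. The entrywise product of matrices is $\circ$, and $\nabla$ denotes the Jacobian. For random vectors or matrices, $a\approx b$ means that the expected sum of squared entries of $a-b$ is $o(n)$. A statement holds *for most $i$* if it holds uniformly outside a set of $o(n)$ indices.

Along an orbit $\gamma_{j+1}=\Psi_W(\gamma_j)$ we write $v_j,\lambda_j,G_j,w_j$ for the associated quantities, and
$$M_j=w_j^{-1}G_j-I .$$
The matrix $M_j$ has zero diagonal. The entries of $v_j,\lambda_j,w_j$ are bounded above and away from $0$.

## 2 Products of delocalized and diagonal matrices

A random matrix $Q$ with $\|Q\|\le C$ is *negligible* if $\mathbb E\sum_{ij}Q_{ij}^4=o(n)$. This holds if $Q\approx0$. It is preserved by sums, transposition and multiplication by bounded diagonal matrices. Since $\sum_{ij}B_{ij}^4\le n\|B\|^4$, Cauchy–Schwarz gives
$$Q\text{ negligible and }\|B\|\le C\quad\Longrightarrow\quad Q\circ B\approx0 .\tag{3}$$
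In particular $\operatorname{diag}Q\approx0$.

Let $\omega$ be a standard Gaussian vector of any dimension.

- A diagonal matrix $D(\omega)$ is *regular* if its entries are bounded by $C$ and its diagonal is a $C$-Lipschitz function of $\omega$ in Euclidean norm.
- A *word of degree $p$* is a product $B_0D_1B_1\cdots D_pB_p$ with regular $D_j$ and deterministic $B_j$ of bounded norm.
- A *reduced word of degree $k$* is a product $P=D_1B_1\cdots D_kB_k$ of this kind in which every $\mathbb ED_j\approx0$ and every $B_j$ is negligible. For $k=0$ it is $I$.

Degrees are fixed as $n\to\infty$. The $D_j$ may depend on each other, and no assumption is made on products of the $B_j$.

**Lemma 2.1.** *Let $Q=\Lambda P$, where $P$ is reduced of degree $k$ and $\Lambda$ is any word of degree at most $k$.*

*(a) $Q-\mathbb EQ$ is negligible.*

*(b) If $D,D'$ are regular and $\mathbb ED\approx0$, then $\mathbb E[D'QD]\approx\mathrm{Cov}(D',D)\circ\mathbb EQ$. Here $\mathrm{Cov}(D',D)$ is the $n\times n$ covariance matrix of the two diagonals, and it has bounded norm.*

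*(c) If $\deg\Lambda<k$, then $\mathbb EQ\approx0$ and $Q$ is negligible.*

*Proof.* Centering $D$ and the diagonal factors of $P$ changes each product by $o(\sqrt n)$ in Frobenius norm, so assume they are centered. Write $Q=B_0D_1\cdots D_pB_p$, and factor it as $H_jD_jS_j$ at each diagonal factor. We induct on $p$.

Each tail $S_j$ is negligible. Indeed, it is either the last factor of $P$, or a word of smaller degree to which (c) applies.

We have $\nabla Q_{il}=\sum_j\sum_a(H_j)_{ia}(S_j)_{al}\nabla(D_j)_{aa}$. Therefore
$$\|\nabla Q_{il}\|^2\le C\sum_j\big[(H_j\circ H_j)(S_j\circ S_j)\big]_{il}.$$
Apply the Gaussian inequality $\mathbb E|F-\mathbb EF|^4\le C\,\mathbb E\|\nabla F\|^4$ and the bound $\|H\circ H\|\le\|H\|^2$. This gives
$$\mathbb E\sum_{il}(Q-\mathbb EQ)_{il}^4\le C\sum_j\mathbb E\|S_j\circ S_j\|_F^2=o(n),$$
which is (a).

For (b), let $\omega_u=u\omega+\sqrt{1-u^2}\,\omega'$, where $\omega'$ is an independent copy of $\omega$. Recall that $\mathrm{Cov}(F,F')=\int_0^1\mathbb E[\nabla F(\omega)\cdot\nabla F'(\omega_u)]\,du$. Apply this to $(D'Q)_{il}$ and $D_{ll}$:
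$$\mathbb E[D'QD]=\int_0^1\mathbb E\Big[Q\circ C'+\sum_jD'H_j(S_j\circ C_j)\Big]du .$$
Here $C'=\nabla D'(\omega)\nabla D(\omega_u)^\top$ and $C_j=\nabla D_j(\omega)\nabla D(\omega_u)^\top$ have bounded norm. By (3) we may drop the sum over $j$ and replace $Q$ by $\mathbb EQ$. Since $\int_0^1\mathbb EC'\,du=\mathrm{Cov}(D',D)$, this proves (b).

For (c), write $Q=Q'D_pB_p$. Part (b) applies to $Q'$ with $D'=I$ and gives $\mathbb E[Q'D_p]\approx0$. So $\mathbb EQ\approx0$, and (a) completes the proof. ∎

By (3), if $\Delta$ is a deterministic diagonal matrix and $\mathbb ED\approx 0$, then
$$\mathbb EQ-\Delta\text{ negligible}\quad\Longrightarrow\quad\mathrm{Cov}(D',D)\circ\mathbb EQ\approx\Delta\,\mathbb E[D'D].\tag{4}$$

We also need the divergence with respect to a smooth density $p$. For a bounded Lipschitz matrix field $U$ with $n$ rows, set $\delta(U)_i=-p^{-1}\sum_a\partial_a(pU_{ia})$. Let $b$ be a Lipschitz vector field, $B$ a constant matrix and $T$ a bounded Lipschitz diagonal field. Then
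$$\mathbb E[\delta(U)b^\top]=\mathbb E[U\nabla b^\top],\qquad\delta(BU)=B\delta(U),\qquad\delta(TU)=T\delta(U)-\operatorname{diag}(U\nabla T^\top).\tag{5}$$
In particular $\mathbb E\delta(U)=0$.

## 3 Vector AMP

In this section $\pi$ satisfies Assumption 1.1, $\|W\|\le L$, and $\gamma_j=\gamma_j^-$. We assume that $M_0,\dots,M_k$ are negligible.

**Proposition 3.1.** *For every $\varepsilon>0$ there is an estimator $\hat m(h)$ with the following properties.*

*(i) For deterministic $B$ with $\|B\|\le1$,*
$$\limsup_n\tfrac1n\big|\mathbb E(\hat m-x)^\top B(\hat m-x)-\operatorname{Tr}BG_k\big|\le\varepsilon.$$

*(ii) The vector $r=h-(W-\gamma_{k+1})\hat m$ satisfies*
$$\limsup_n\tfrac1n\textstyle\sum_i\mathcal W_2^2\big((x_i,r_i),(\mathsf X,\mathsf R_{\gamma_{k+1,i}})\big)\le\varepsilon .$$

### 3.1 State evolution

Write $x=\phi(g)$ entrywise, where $g$ is standard Gaussian and $\phi$ is measurable. Take $\omega=(g,z)$. Let $F_{j,i}(g,\xi)$ be smooth functions whose first and second derivatives are bounded uniformly in $i$ and $n$. Suppose that under $N(0,1)\otimes N(0,\gamma_{j,i})$,
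$$\mathbb EF_{j,i}=0,\qquad\mathbb E\partial_\xi F_{j,i}=0,\qquad\mathbb EF_{j,i}^2=\lambda_{j,i}.\tag{6}$$
With $N_j=w_j^{-1}G_jW^{1/2}$, define
$$\xi_0=0,\qquad e_j=F_j(g,\xi_j),\qquad\xi_{j+1}=M_je_j+N_jz .$$

**Lemma 3.2.** *For $j\le k+1$,*
$$\tfrac1n\textstyle\sum_i\mathcal W_2^2\big((g_i,\xi_{j,i}),\,N(0,1)\otimes N(0,\gamma_{j,i})\big)\to0.\tag{7}$$
*For $j\le k$ and deterministic $B$ of bounded norm, $\mathbb Ee_j^\top Be_j=\operatorname{Tr}B\lambda_j+o(n)$ and $\mathbb Ee_j^\top Bz=o(n)$.*

*Proof.* For $F=F_{j,i}$ and $\mathsf Y\sim N(0,1)\otimes N(0,\gamma_{j,i})$, let
$$(a,b)(y)=\int_0^1\mathbb E\nabla F\big(uy+\sqrt{1-u^2}\,\mathsf Y\big)\,du .$$
This is the Ornstein–Uhlenbeck solution of Stein's equation. It is bounded and Lipschitz. Writing $(c,d)=\nabla F$, it satisfies
$$F=ga-\partial_ga+\xi b-\gamma_{j,i}\,\partial_\xi b,\qquad \mathbb Eb=\mathbb Ed=0,\qquad \mathbb E[ac]+\gamma_{j,i}\mathbb E[bd]=\lambda_{j,i}.\tag{8}$$
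Let $a_j,b_j,c_j,d_j$ be the regular diagonal matrices obtained by evaluating these functions at $(g,\xi_j)$.

Let $\Pi_g=(I,0)$, $\Pi_z=(0,I)$ and $J_j=\nabla\xi_j$. Starting from $K_0=0$, define matrices $U_j,K_j$ by the same recursion as the Jacobians:
$$\begin{aligned}\nabla e_j&=c_j\Pi_g+d_jJ_j,& J_{j+1}&=M_j\nabla e_j+N_j\Pi_z,\\ U_j&=a_j\Pi_g+b_jK_j,& K_{j+1}&=M_jU_j+N_j\Pi_z .\end{aligned}$$
With $\delta$ the Gaussian divergence, we show by induction that
$$\xi_j\approx\delta(K_j),\qquad\text{and }K_j\Pi_g^\top,\ J_j\Pi_g^\top,\ K_jJ_j^\top-\gamma_j\text{ are negligible.}\tag{9}$$
The case $j=0$ is trivial.

*Step 1: (9) implies (7).* By (5), for most $i$ and all $\chi$ with $\|\chi\|_{C^1}\le1$,
$$\mathbb E[g_i\chi(g_i,\xi_{j,i})]=\mathbb E\partial_g\chi+o(1),\qquad \mathbb E[\xi_{j,i}\chi(g_i,\xi_{j,i})]=\gamma_{j,i}\mathbb E\partial_\xi\chi+o(1).$$
Each $\xi_{j,i}$ is Lipschitz in $\omega$, hence sub-Gaussian about its mean, and $\mathbb E\xi_j\approx0$. Along any sequence of such indices, the two identities determine the characteristic function of every limit law. This gives (7).

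Consequently $\mathbb Eb_j\approx0\approx\mathbb Ed_j$. Also, (5), (8) and (9) give $e_j\approx\delta(U_j)$, and so $\xi_{j+1}\approx\delta(K_{j+1})$.

*Step 2: structure of the kernels.* Unroll the recursion up to a level $l\le j+1$. The $g$-block of $K_l$ or $J_l$ is a sum of terms $P^\top MD$, and the $z$-block is a sum of terms $P^\top N$. Here $P$ is reduced, $D$ is regular, and $M,N$ are among the matrices above. Each $M^\top P$ is negligible by Lemma 2.1(c), or by hypothesis when $P=I$. So the $g$-blocks are negligible.

The matrix $K_lJ_l^\top$ is a sum of terms $P^\top NN'^\top P'$ and $P^\top M(DD')M'^\top P'$. Split $DD'$ into its mean and a centered part, and absorb the centered part, together with $M'^\top$, into $P'$. Every term then has the form $P^\top BP'$ with $P,P'$ reduced and $B$ deterministic. Lemma 2.1 applies either to such a term or to its transpose. Hence $K_lJ_l^\top$ differs from its mean by a negligible matrix. Taking $l=j$ and using (4), we also get
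$$\mathbb E[b_jK_jJ_j^\top d_j]\approx\gamma_j\mathbb E[b_jd_j].$$

*Step 3: the means.* Lemma 2.1(b) and (3) give $\mathbb E[DM^\top Pd_j]\approx0$ for regular $D$. Lemma 2.1(b) with $D'=I$ gives $\mathbb E[N^\top Pd_j]\approx0$. Both statements also hold with $b_j$ in place of $d_j$. These account for all cross terms. So by (8),
$$\mathbb E[U_j\nabla e_j^\top]\approx\mathbb E[a_jc_j]+\gamma_j\mathbb E[b_jd_j]\approx\lambda_j,\qquad\mathbb E[U_j\Pi_z^\top]\approx0\approx\mathbb E[\nabla e_j\Pi_z^\top].$$
With (5), this proves the claims about $e_j$. Using $G_j(W+\lambda_j)G_j=G_j$, it also gives
$$\mathbb E[K_{j+1}J_{j+1}^\top]\approx M_j\lambda_jM_j^\top+N_jN_j^\top=\gamma_{j+1}+M_j\gamma_{j+1}-\lambda_jM_j^\top .$$
The last two terms are negligible, so (9) holds at $j+1$. ∎

### 3.2 Construction of the estimator

*Proof of Proposition 3.1.* Let $\mathsf X=\phi(\mathsf G)$ with $\mathsf G\sim N(0,1)$. We claim that for each $\eta>0$ there are smooth functions $p_\gamma,F_\gamma$, for $\gamma\in[0,L]$, with uniformly bounded first and second derivatives, such that $F_\gamma$ satisfies (6) and
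$$\big\|p_\gamma(\mathsf R_\gamma)-\lambda(\gamma)\mathsf X-F_\gamma(\mathsf G,\sqrt\gamma\,\mathsf Z)\big\|_{L^2}<\eta.\tag{10}$$

For $\gamma>0$, consider $p(r)=f_\gamma(r)/v(\gamma)-r$. Then
$$p(\mathsf R_\gamma)-\lambda\mathsf X=(f_\gamma(\mathsf R_\gamma)-\mathsf X)/v-\sqrt\gamma\,\mathsf Z .$$
Since $\mathbb E[(f_\gamma(\mathsf R_\gamma)-\mathsf X)\mathsf Z]=\sqrt\gamma\,v$, this variable is centered, is uncorrelated with $\mathsf Z$, and has second moment $\lambda$. Approximate it, and also $p$, in $L^2$ by $C_c^\infty$ functions. Restore (6) by subtracting an affine function of $\xi$ and rescaling. These corrections are small, because $\mathbb E\partial_\xi F=\mathbb E[F\mathsf Z]/\sqrt\gamma$.

For $\gamma=0$, take $p=0$ and let $F$ be a smooth approximation of $-\phi(g)/\rho$, centered and rescaled. In either case the same functions, with the corrections readjusted, work for all nearby $\gamma$. Compactness of $[0,L]$ proves the claim.

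Use these functions at step $j$ with accuracy $\eta_j$. Set $r_0=0$ and
$$\hat m_j=G_j\big(h+p_j(r_j)\big),\qquad r_{j+1}=w_j^{-1}\hat m_j-p_j(r_j)=h-(W-\gamma_{j+1})\hat m_j .$$
With $\hat e_j=p_j(r_j)-\lambda_jx$, we have
$$\hat m_j-x=G_j(W^{1/2}z+\hat e_j),\qquad r_{j+1}=\gamma_{j+1}x+M_j\hat e_j+N_jz .$$

Let $\theta_j^2=\limsup_n\frac1n\mathbb E\|\hat e_j-e_j\|^2$ and $\theta_{-1}=0$. Each $g_i$ is exactly Gaussian, and $\phi$ can be approximated in $L^2$ by Lipschitz functions. So (7) extends to the triples $(x_i,g_i,\xi_{j,i})$. Then (10) gives
$$\theta_j\le\eta_j+C\,\mathrm{Lip}(p_j)\,\theta_{j-1}.$$
Choosing $\eta_k,\eta_{k-1},\dots,\eta_0$ in this order makes $\theta_k$ arbitrarily small. Lemma 3.2 now gives (i) and (ii) for $\hat m=\hat m_k$. ∎

## 4 Vector AMP from an informative initialization

In this section $\pi$ also has bounded support, $\|W\|\le L$, and $\gamma_j=\gamma_j^+$. We assume that $M_0,\dots,M_k$ are negligible. The functions $f_\gamma$ and $f_\gamma^\psi$ and their derivatives are now bounded, uniformly in $\gamma$.

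**Proposition 4.1.** *For every bounded measurable $\psi$,*
$$\sum_i\mathbb E\big(\psi(x_i)-\mathbb E[\psi(x_i)\mid h]\big)^2\ge\sum_iv^\psi(\gamma_{k,i})-o(n).$$

### 4.1 Two coupled scalar channels

Let $0\le\bar\gamma\le\gamma\le L+1$ and $\Delta=\gamma-\bar\gamma$. Couple the two channels by
$$\bar{\mathsf R}=\mathsf R_{\bar\gamma},\qquad \mathsf R=\bar{\mathsf R}+\Delta\mathsf X+\sqrt\Delta\,\mathsf Z',$$
with $\mathsf Z'$ an independent standard Gaussian. For $\Delta>0$, the conditional density of $\mathsf R$ given $\bar{\mathsf R}=\bar r$ is
$$q(r\mid\bar r)=\frac{Z_\gamma(r)}{Z_{\bar\gamma}(\bar r)}\cdot\frac{e^{-(r-\bar r)^2/2\Delta}}{\sqrt{2\pi\Delta}}.\tag{11}$$
Its Stein operator is
$$\mathcal S\chi=\big(r-\bar r-\Delta f_\gamma(r)\big)\chi-\Delta\,\partial_r\chi .$$

**Lemma 4.2.**

*(a) There is a function $T^\psi(r,\bar r)$, bounded in $C^1$ uniformly in $\gamma,\bar\gamma$, with $\mathcal ST^\psi=f^\psi_\gamma(r)-f^\psi_{\bar\gamma}(\bar r)$.*

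*(b) Let $T$ be this function for $\psi(u)=u$. Then*
$$\Delta\,\mathbb E\Big[T(\mathsf R,\bar{\mathsf R})\Big(\frac{f_\gamma'(\mathsf R)}{v(\gamma)}-1\Big)\Big]=v(\bar\gamma)\big(\lambda(\gamma)-\lambda(\bar\gamma)\big).$$

*(c) Suppose a law on $\mathbb R^2$ has the law of $\mathsf R$ as its first marginal and satisfies $\mathbb E\,\mathcal S\chi=0$ for all $\chi\in C_c^\infty$. Then it is the law of $(\mathsf R,\bar{\mathsf R})$.*

*Proof.* Part (a) is proved in Appendix A.

For (b), write $v=v(\gamma)$ and $\bar v=v(\bar\gamma)$. Integrate $\mathcal ST$ by parts against $f_\gamma(r)$ and against $r$. Since $\mathbb E[\mathsf X\mid\mathsf R,\bar{\mathsf R}]=f_\gamma(\mathsf R)$, we get
$$\Delta\mathbb E[Tf_\gamma']=\mathbb E\big[(f_\gamma(\mathsf R)-f_{\bar\gamma}(\bar{\mathsf R}))f_\gamma(\mathsf R)\big]=\bar v-v,\qquad \Delta\mathbb ET=\mathbb E\big[(\mathsf X-f_{\bar\gamma}(\bar{\mathsf R}))\mathsf R\big]=\Delta\bar v .$$
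The left side of (b) is therefore $\bar v(1/v-1/\bar v-\Delta)$, as claimed.

For (c), if $\Delta=0$ the identity forces $r=\bar r$. If $\Delta>0$, it is a first-order linear equation in $r$, and it forces the conditional law (11). Let $\nu$ be the second marginal. By (11), the first marginal determines the Gaussian convolution of $\nu(d\bar r)/Z_{\bar\gamma}(\bar r)$. This measure is finite, since $Z_{\bar\gamma}\ge e^{-\bar\gamma\rho/2}$ by Jensen's inequality. Taking Fourier transforms determines $\nu$. ∎

### 4.2 The iteration

Treat $\gamma_0=L+1$ as a scalar. With $z'$ an independent standard Gaussian vector, set
$$r_0=h+(\gamma_0-W)x+(\gamma_0-W)^{1/2}z'.$$
A covariance computation shows that $r_0-\gamma_0x\sim N(0,\gamma_0I)$ is independent of $x$. It also shows that $h-Wr_0/\gamma_0$ is a Gaussian vector with bounded covariance, independent of $(x,r_0)$. Thus the pairs $(x_i,r_{0,i})$ are i.i.d. copies of $(\mathsf X,\mathsf R_{\gamma_0})$, and
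$$\mathb{E}[\psi(x)\mid r_0,h]=f^\psi_{\gamma_0}(r_0).\tag{12}$$

By Lemma A.1, $(r_0,h)$ is a $C$-Lipschitz image of a standard Gaussian vector $\omega$. We use this $\omega$ when applying Lemma 2.1. For the rest of this section, however, $\nabla$ and $\delta$ act on $r_0$ **with $h$ held fixed**. The density defining $\delta$ is
$$p(r_0\mid h)\propto\exp\Big(-\tfrac12(r_0-h)^\top(\gamma_0-W)^{-1}(r_0-h)\Big)\prod_iZ_{\gamma_0}(r_{0,i}).$$
In particular $\mathbb E[\delta(U)\mid h]=0$.

Let $\Delta_j=\gamma_j-\gamma_{j+1}=1/v_j-1/w_j\ge0$. Define the Vector AMP iteration by
$$f_j=f_{\gamma_j}(r_j),\quad t_j=r_j-h+(W-\gamma_j)f_j,\quad\sigma_j=w_j^{-1}G_jt_j,\quad r_{j+1}=r_j-\Delta_jf_j-\sigma_j .$$
Here $t_j$ is the residual of the TAP equation. The formula for $p(r_0\mid h)$ shows that $t_0=\delta(\gamma_0-W)$.

We record two identities. Let $J_j=\nabla r_j$ and $D_j=f_{\gamma_j}'(r_j)/v_j-I$. Since $G_j(W-\gamma_j)=I-G_jv_j^{-1}$, differentiation gives
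$$J_0=I,\qquad J_{j+1}=M_jD_jJ_j .\tag{13}$$
Next, $t_j=(W+\lambda_j)w_j\sigma_j$ implies $r_{j+1}-h=(W-\gamma_{j+1})(w_j\sigma_j-f_j)$. Hence
$$\sigma_{j+1}=B_{j+1}\big(f_j-f_{j+1}-w_j\sigma_j\big),\qquad B_j:=w_j^{-1}G_j(\gamma_j-W)=\Delta_j+M_jv_j^{-1}.\tag{14}$$

Let $T_j$ and $T_j^\psi$ be the functions of Lemma 4.2 with parameters $(\gamma_j,\gamma_{j+1})$, evaluated entrywise at $(r_j,r_{j+1})$. These matrices and $D_j$ are regular. Define
$$V_0=B_0,\qquad V_{j+1}=B_{j+1}(T_j-w_j)V_j ,$$
so that $V_j$ is a word of degree $j$. Row $i$ of $V_j$ is a vector field in the variable $r_0$. The next proof shows that, approximately, it moves $r_{j,i}$ at speed $\Delta_{j,i}$ and leaves $r_{j+1,i}$ unchanged.

**Lemma 4.3.** *For $j\le k$:*

*(i) $\delta(V_j)\approx\sigma_j$, and $V_jJ_j^\top-\Delta_j$ is negligible.*

*(ii) For most $i$, the bounded-Lipschitz distance between the laws of $r_{j,i}$ and $\mathsf R_{\gamma_{j,i}}$ is $o(1)$.*

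*Moreover, for $j<k$,*
$$f^\psi_{\gamma_j}(r_j)-f^\psi_{\gamma_{j+1}}(r_{j+1})\approx\delta(T_j^\psi V_j).\tag{15}$$

*Proof.* For $j=0$, parts (i) and (ii) follow from $t_0=\delta(\gamma_0-W)$, from (14), and from the law of $r_0$. Suppose they hold up to some $j<k$.

Since $\mathbb Ef_\gamma'(\mathsf R_\gamma)=v(\gamma)$, part (ii) gives $\mathbb ED_l\approx0$ for $l\le j$. By (13), $J_l^\top$ is then a reduced word of degree $l$ for each $l\le j+1$. The word $V_j$ has degree only $j$. So Lemma 2.1(c) shows that $V_jJ_{j+1}^\top$ is negligible.

Let $\chi_i(r,\bar r)$ be bounded in $C^1$, and let $\chi$ be the diagonal matrix of their values at $(r_j,r_{j+1})$. By (5),
$$\delta(\chi V_j)=\chi\,\delta(V_j)-\partial_r\chi\,\operatorname{diag}(V_jJ_j^\top)-\partial_{\bar r}\chi\,\operatorname{diag}(V_jJ_{j+1}^\top).$$
Since $\sigma_j=r_j-r_{j+1}-\Delta_jf_j$, this gives
$$\delta(\chi V_j)\approx(\mathcal S\chi)(r_j,r_{j+1}).\tag{16}$$
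The error in coordinate $i$ is at most $\|\chi_i\|_{C^1}$ times a quantity that does not depend on $\chi$. Taking expectations, for most $i$ we have $\mathbb E\,\mathcal S\chi(r_{j,i},r_{j+1,i})=o(1)$, simultaneously for all test functions.

These pairs are tight. Indeed, $\sigma_{j,i}$ is Lipschitz in $\omega$ and has mean $o(1)$ for most $i$. Along any sequence of such indices, pass to a subsequence on which the parameters and the laws converge, and apply Lemma 4.2(c). It follows that for most $i$, the law of $(r_{j,i},r_{j+1,i})$ is $o(1)$-close to that of $(\mathsf R,\bar{\mathsf R})$. This gives (ii) at $j+1$.

Taking $\chi=T_j^\psi$ in (16) gives (15). With $\psi(u)=u$, (15) and (14) give $\delta(V_{j+1})\approx\sigma_{j+1}$.

It remains to consider
$$V_{j+1}J_{j+1}^\top=B_{j+1}\,(T_j-w_j)\,V_jJ_j^\top\,D_j\,M_j^\top .$$
By Lemma 2.1(a), it differs from its mean by a negligible matrix. Put $\ell=\lambda_j-\lambda_{j+1}$. Lemma 2.1(b), (4) and Lemma 4.2(b) give
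$$\mathbb E\big[(T_j-w_j)V_jJ_j^\top D_j\big]\approx\Delta_j\mathbb E[T_jD_j]\approx v_{j+1}\ell .$$
By (14), the mean of $V_{j+1}J_{j+1}^\top$ is therefore $M_{j+1}\ell M_j^\top$ up to a negligible matrix. The resolvent identity $G_{j+1}\ell G_j=G_{j+1}-G_j$ reads
$$(I+M_{j+1})\,\ell\,(I+M_j^\top)=(I+M_{j+1})w_j^{-1}-w_{j+1}^{-1}(I+M_j^\top).$$
Terms linear in $M_j$ or $M_{j+1}$ are negligible. Hence, up to a negligible matrix, $M_{j+1}\ell M_j^\top$ equals
$$w_j^{-1}-w_{j+1}^{-1}-\ell=\gamma_{j+1}-\gamma_{j+2}=\Delta_{j+1}.$$
This completes the induction. ∎

*Proof of Proposition 4.1.* Sum (15) over $j<k$ and take conditional expectations given $h$. The divergences vanish, so (12) gives
$$\mathbb E[\psi(x)\mid h]\approx\mathbb E[f^\psi_{\gamma_k}(r_k)\mid h].$$
By Jensen's inequality and Lemma 4.3(ii),
$$\mathbb E\big\|\mathbb E[\psi(x)\mid h]\big\|^2\le\sum_i\mathbb Ef^\psi_{\gamma_{k,i}}(\mathsf R_{\gamma_{k,i}})^2+o(n).$$
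Subtract both sides from $n\,\mathbb E\psi(\mathsf X)^2$. ∎

## 5 Proofs of the main results

Any estimator $\tilde m(h)$ satisfies
$$\tfrac1n\mathbb E\|\tilde m-m\|^2=\tfrac1n\mathbb E\|\tilde m-x\|^2-\mathrm{mmse}_n .\tag{17}$$
On the increasing orbit, $w_k=1/(\lambda_k+\gamma_{k+1})\le v_k$. So, for large $n$, the estimator of Proposition 3.1 satisfies
$$\tfrac1n\mathbb E\|\hat m-x\|^2\le\tfrac1n\textstyle\sum_iv(\gamma^-_{k,i})+2\varepsilon .\tag{18}$$

### 5.1 Bayes risk

*Proof of Theorem 1.6.* By Assumption 1.2 and polynomial approximation, $\varphi(W)-\mathbb E[\varphi(\mathsf D^2)]I$ is negligible for every continuous $\varphi$.

Suppose a vector $\gamma$ with bounded entries satisfies $\gamma\approx c\mathbf 1$. The resolvent identity gives $G(\gamma)\approx(W+\lambda(c)I)^{-1}$. So the associated matrix $M$ is negligible, and $\Psi_W(\gamma)\approx\Psi(c)\mathbf 1$. By induction, the hypotheses of Sections 3 and 4 on the $M_j$ hold for every $k$, and
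$$\gamma_k^-\approx\Psi^k(0)\mathbf 1,\qquad\gamma_k^+\approx\Psi^k(L+1)\mathbf 1 .$$
As $k\to\infty$, these scalar iterates converge to $\gamma_-$ and $\gamma_+$. The upper bound now follows from (18). For priors of bounded support, the lower bound follows from Proposition 4.1.

For a general prior and small $t>0$, choose a centered prior $\pi_t$ of bounded support with $\mathcal W_2(\pi,\pi_t)\le t^2$. The MMSE decreases along $s\mapsto W+sI$. So the I-MMSE identity and Lemma A.2 give
$$\mathrm{mmse}_n^\pi(W)\ge\frac2t\big[i_n^\pi(W+tI)-i_n^\pi(W)\big]\ge\mathrm{mmse}_n^{\pi_t}(W+tI)-Ct .$$
The matrix $W+tI$ satisfies Assumption 1.2. Hence the lower limit of the right side is at least $v^{\pi_t}(\gamma^t)-Ct$, where $\gamma^t$ is the largest fixed point for $(\pi_t,\mathsf D^2+t)$.

By Lemma A.2, $v^{\pi_t}\to v$ locally uniformly as $t\to0$. Every limit point of $\gamma^t$ is therefore a fixed point of $\Psi$, and so is at most $\gamma_+$. Letting $t\to0$ proves the lower bound. ∎

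### 5.2 The TAP equations

*Proof of Theorem 1.7.* By (17), (18) and Theorem 1.6, we can make $\limsup_n\frac1n\mathbb E\|\hat m-m\|^2$ arbitrarily small by taking $k$ large and $\varepsilon$ small. Both parts of Proposition 3.1 therefore pass to $m$. Part (ii) gives the Wasserstein convergence for $r^*$. With $\lambda_*=\lambda(\gamma_*)$, part (i) gives
$$\mathbb E(m-x)^\top B(m-x)=\operatorname{Tr}B(W+\lambda_*I)^{-1}+o(n)\tag{19}$$
for deterministic $B$ of bounded norm.

For $\gamma>0$, the convex function $\log Z_\gamma(r)$ lies between $-\gamma\rho/2$ and $r^2/2\gamma$. Its derivative $f_\gamma$ thus grows at most linearly. So the normalized risk of the estimator $f_{\gamma_*}(r^*)$ converges to $v(\gamma_*)$, and (17) gives the TAP equations.

For priors of bounded support, the normalized risk of $f^\psi_{\gamma_*}(r^*)$ as an estimator of $\psi(x)$ converges to $v^\psi(\gamma_*)$. Measurability of $\psi$ suffices here, because each $x_i$ has law exactly $\pi$. Proposition 4.1 shows that this risk is asymptotically optimal. The analogue of (17) for $\psi(x)$ finishes the proof. ∎

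### 5.3 Mutual information

*Proof of Theorem 1.5.* For $s\in[0,1]$, define $t(s)$ by
$$\mathbb E\big[(s\mathsf D^2+t(s)+\lambda_*)^{-1}\big]=v(\gamma_*).$$
The function $t$ is $C^1$, and it decreases from $t(0)=\gamma_*$ to $t(1)=0$. The matrix $W_s=sW+t(s)I$ satisfies Assumption 1.2 with $2L$ in place of $L$. Let $\Gamma_s$ and $\Psi_s$ be its maps. By construction $\Gamma_s(\lambda_*)=\gamma_*$.

We claim that $\gamma_*$ is the only fixed point of $\Psi_s$. In the notation of (1), Cauchy–Schwarz gives
$$\frac d{d\lambda}\log(1+\Gamma')=-2\frac{\mathbb E\mathsf U^3}{\mathbb E\mathsf U^2}+2\frac{\mathbb E\mathsf U^2}{\mathbb E\mathsf U}\le0 .$$
So $\Gamma'$ is nonincreasing. The ratio in (1) is scale invariant, so for $s>0$,
$$0\le\Gamma_s'(\lambda)=\Gamma'\Big(\frac{\lambda+t(s)}s\Big)\le\Gamma'(\lambda).$$
Hence $\Psi_s(\gamma)$ lies between $\gamma_*$ and $\Psi(\gamma)$. Uniqueness for $\Psi$ implies $\Psi(\gamma)>\gamma$ for $\gamma<\gamma_*$, and $\Psi(\gamma)<\gamma$ for $\gamma>\gamma_*$. The same inequalities then hold for $\Psi_s$, which proves the claim.

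We may thus apply (19) to $W_s$ with $B=W+t'(s)I$. For $0<s<1$, the I-MMSE identity gives
$$\frac d{ds}i_n(W_s)\longrightarrow\frac12\mathbb E\frac{\mathsf D^2+t'(s)}{s\mathsf D^2+t(s)+\lambda_*}=\frac12\frac d{ds}\mathbb E\log\big(s\mathsf D^2+t(s)+\lambda_*\big).$$
The derivatives are bounded uniformly in $n$ and $s$, so we may integrate over $[0,1]$. Since $i_n(W_0)=i(\gamma_*)$ and $\gamma_*+\lambda_*=1/v(\gamma_*)$, the limit of $i_n$ is $i_{\rm RS}(\gamma_*)$. ∎

### 5.4 General designs

*Proof of Theorem 1.8.* Suppose there are counterexamples with $\delta\to0$. Replacing a design by a direct sum of copies of itself changes none of the normalized quantities, so we may assume $n\to\infty$. Then (18) and Proposition 4.1 apply, and they give the bounds on $\mathrm{mmse}_n$.

Take $\hat m$ and $r$ from Proposition 3.1. By its part (ii), $f_\gamma(r)$ has normalized risk at most $v^-$, up to an arbitrarily small error. By (17), both $\frac1n\mathbb E\|\hat m-m\|^2$ and $\frac1n\mathbb E\|f_\gamma(r)-m\|^2$ are at most $v^--v^+$, up to such an error. Since $f_\gamma$ is Lipschitz,
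$$\big\|m-f_\gamma\big(h-(W-\gamma)m\big)\big\|\le\|m-f_\gamma(r)\|+C\|\hat m-m\|,$$
with $C$ depending only on $\pi$ and $L$. So all the conclusions hold for large $n$, a contradiction. ∎

## Appendix A: Auxiliary lemmas

*Proof of Lemma 4.2(a).* Write $a=f_\gamma^\psi$. Then $\mathbb E[a(\mathsf R)\mid\bar{\mathsf R}=\bar r]=f^\psi_{\bar\gamma}(\bar r)$. If $\Delta=0$, take $T^\psi$ to be the difference quotient of $a$.

Otherwise set $y=(r-\bar r)/\sqrt\Delta$. Its conditional density is proportional to $e^{-y^2/2+\ell(y)}$, where $\ell'=\sqrt\Delta f_\gamma$ and $\ell''=\Delta f_\gamma'$. Let
$$\mathcal Lu=(y-\ell')u-u',\qquad b(y)=\frac{a(r)-f^\psi_{\bar\gamma}(\bar r)}{\sqrt\Delta}.$$
We must solve $\mathcal LT=b$. Since $b$ has mean zero, a solution is
$$T(y)=\int_y^{\pm\infty}b(s)\,e^{-(s^2-y^2)/2+\ell(s)-\ell(y)}\,ds,$$
with either choice of sign. It and its first derivatives have polynomial growth.

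The same formula recovers any $u$ of polynomial growth from $\mathcal Lu$. Choose the sign to be that of $y$ and use $|\ell'|\le C$. For $p=1,2$ we obtain
$$|\mathcal Lu|\le K(1+|y|)^p\quad\Longrightarrow\quad|u|\le CK(1+|y|)^{p-1}.\tag{20}$$

Let $c=a'(\bar r)$. Since $\mathbb Ey=\mathbb E\ell'=O(\sqrt\Delta)$, Taylor expansion gives
$$|b|\le C(1+|y|),\qquad |b-cy|\le C\sqrt\Delta(1+y^2),\qquad |b'-c|\le C\sqrt\Delta\,|y| .$$
At fixed $y$ we also have $|\partial_{\bar r}b|\le C(1+|y|)$, because $a''$ and the $\bar r$-derivative of the log-density are bounded. Now apply (20) four times.

1. From $\mathcal LT=b$ we get $|T|\le C$.
2. From $\mathcal L(T-c)=b-cy+c\ell'$ we get $|T-c|\le C\sqrt\Delta(1+|y|)$.
3. From $\mathcal L(\partial_yT)=b'-(1-\ell'')T$ we get $|\partial_yT|\le C\sqrt\Delta$.
4. From $\mathcal L(\partial_{\bar r}T)=\partial_{\bar r}b+(\partial_{\bar r}\ell')T$ we get $|\partial_{\bar r}T|\le C$.

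Returning to the variables $(r,\bar r)$ gives the claim. ∎

**Lemma A.1.** *If $\pi$ has bounded support and $\gamma>0$, then the law of $\mathsf R_\gamma$ is a Lipschitz image of $N(0,1)$.*

*Proof.* Let $\theta$ be the increasing map that sends $N(0,1)$ to the law of $\sqrt\gamma\,\mathsf X+\mathsf Z$. Then $|\theta(g)-g|\le C$. The target density is proportional to $e^{-y^2/2+\ell(y)}$ with $\ell'$ bounded.

For $g\ge0$, the ratio of the target's upper tail to its density at $\theta(g)$ is therefore at most $C/(1+g)$. The corresponding Gaussian ratio at $g$ is at least $c/(1+g)$. The quotient of these two ratios is $\theta'(g)$. The case $g<0$ is symmetric. ∎

**Lemma A.2.** *Let $\pi,\pi'$ be centered priors with $\mathcal W_2(\pi,\pi')\le\eta\le\frac12$, and let $\|W\|\le L$. Then $|i_n^\pi(W)-i_n^{\pi'}(W)|\le C(\rho,L)\,\eta$. Moreover $v^{\pi'}\to v^\pi$ locally uniformly as $\pi'\to\pi$ in $\mathcal W_2$.*

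*Proof.* Couple $x=x'+x''$ with $\mathbb E\|x''\|^2\le n\eta^2$. Split $\epsilon=\epsilon'+\epsilon''$ into independent parts of variances $1-\eta$ and $\eta$. By data processing and the I-MMSE identity,
$$I(x;y)\le I(x';Ax'+\epsilon')+I(x'';Ax''+\epsilon'')\le I(x';Ax'+\epsilon)+Cn\eta .$$
Exchanging the two priors gives the first claim.

Taking $n=1$, the concave functions $i^{\pi'}$ converge pointwise to $i^\pi$. So their derivatives converge for $\gamma>0$. The variances $v^{\pi'}(0)$ converge as well. Pointwise convergence of monotone functions to a continuous limit is locally uniform. ∎

*Proof of Proposition 1.4.* Let $\gamma>0$ and $\mathsf V=\mathrm{Var}(\mathsf X\mid\mathsf R_\gamma)$. The Brascamp–Lieb inequality gives $0<\mathsf V\le1/\gamma$. Also $\mathbb E\mathsf V=v<1/\gamma$. Hence
$$\lambda'=\frac{\mathbb E\mathsf V^2}{v^2}-1<\frac1{\gamma v}-1=\frac\lambda\gamma .$$
In the same way, $0<\mathsf U\le1/\lambda$ in (1) gives $\Gamma'\le\Gamma/\lambda$. Thus $\Psi'<\Psi/\gamma$. So $\Psi(\gamma)/\gamma$ is strictly decreasing, and it equals $1$ at most once. ∎
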